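\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\id{\operatorname{id}}
\def\Int{\operatorname{Int}}
\def\R{\mathbb R}

\begin{document}

\title{Wild Cantor fences in $\R^n$ via finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O.~Frolkina proved that for $n\geqslant 3$ and every non-empty perfect compactum $X\subset\R^{n-1}$, the product of $X$ and the Cantor set embeds in $\R^n$ with pairwise ambiently incomparable slices. We give a short self-contained proof which treats all dimensions at once. It uses neither Antoine's necklaces nor their classification. The slices are distinguished by homomorphisms to the finite groups $SL_2(\mathbb F_{2^r})$.
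\end{abstract}

\section{Introduction and Statements of Main Results}

In 1960, J.R.~Stallings placed continuum many pairwise disjoint wild disks in $\R^3$ \cite{Stallings}. R.B.~Sher showed that these disks can be made pairwise inequivalent \cite{Sher-note}. B.L.~Brechner and J.C.~Mayer obtained uncountably many inequivalent embeddings of certain planar continua \cite{BM}. O.~Frolkina brought these results together in the following theorem \cite[Thm.~1.1]{Frolkina}. Here $I=[0,1]$, and $\mathcal C\subset I$ is the middle-thirds Cantor set. The other terms are recalled in Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $n\geqslant 3$, and let $X$ be a non-empty perfect compactum which embeds in $\R^{n-1}$. There is an embedding $\mathbb A:X\times\mathcal C\to\R^n$ whose slices $X_s=\mathbb A(X\times\{s\})$, $s\in\mathcal C$, are pairwise ambiently incomparable and are not locally hyperplanar. Moreover:

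(i) $\mathbb A$ extends to an isotopy $X\times I\to\R^n$;

(ii) if $X$ is a polyhedron, then every $X_s$ is wild.
\end{theorem}

The proof in \cite{Frolkina} builds a Cantor set of Antoine's necklaces, moves $X$ into a special position in a cube, and applies the feelers extension theorem. Incomparability comes from the rigidity theorems of Sher \cite{Sher68} and D.G.~Wright \cite{Wright}. For $n\geqslant 4$, generalized necklaces are needed, and that case is given as a sketch.

We keep Frolkina's plan of attaching the slices to a family of wild zero-dimensional sets, but we compare these sets in a simpler way. For a zero-dimensional compactum $K\subset\R^n$, put
$$G(K)=\pi_1(\R^n-K).$$
If $K'\subset K$, then $G(K')$ is a quotient of $G(K)$. So we only have to make the \emph{groups} incomparable, and nothing has to be classified. Theorem~\ref{main} will follow from the next two theorems.

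\begin{theorem}\label{family}
For $n\geqslant 3$ there are a zero-dimensional compactum $W\subset\R^n$ and a map $p:W\to\mathcal C$ whose fibres $W_s=p^{-1}(s)$ have the following property: if $s\neq t$, then $G(W_s)$ is not a quotient of $G(W_t)$.
\end{theorem}

\begin{theorem}\label{feelers}
Let $n\geqslant 3$, let $X\subset\R^{n-1}$ be a non-empty perfect compactum, let $W\subset\R^n$ be a non-empty zero-dimensional compactum, and let $p:W\to I$ be a map. There is an embedding $\mathbb A:X\times I\to\R^n$ such that each $\mathbb A(X\times\{s\})$ contains $p^{-1}(s)$ and is locally hyperplanar at all of its other points.
\end{theorem}

\begin{remark}
Both theorems are proved in full from textbook facts. We do not assume the existence of wild Cantor sets, any tameness criterion, or the feelers extension theorem, and no special position of $X$ is needed. The two auxiliary theorems of \cite{Frolkina} are bypassed rather than reproved. In particular, the sets $W_s$ are not claimed to be necklaces.
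\end{remark}

Let us indicate the sources of the ideas. Statement~\ref{join} is a finite form of the join argument in A.N.~Dranishnikov's generalized Eilenberg--Borsuk theorem \cite{Dr95}, \cite{Dr96}; see also \cite{DD}. Applied to an acyclic complex, that theorem already gives wild zero-dimensional sets. Here the argument is also used to make such sets disjoint. Iterated substitution of commutators is the idea behind gropes \cite{Cannon}, and the surfaces in Statement~\ref{powers} resemble those in Pontryagin's construction of dimensionally deficient compacta. Detecting wildness by a homomorphism to a finite group goes back to R.H.~Fox and E.~Artin \cite{FA}. Theorem~\ref{feelers} is a version of the feelers method of L.~Antoine and J.W.~Alexander \cite{Antoine}, \cite{Alexander}.

\section{Preliminaries}\label{prelim}

All maps are continuous. The empty set counts as a zero-dimensional compactum. We write $[a,b]=aba^{-1}b^{-1}$ for commutators.

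\begin{definition}
Two subsets of $\R^n$ are \emph{ambiently incomparable} if no homeomorphism of $\R^n$ takes either of them into the other. A subset homeomorphic to a compact polyhedron is \emph{wild} if no homeomorphism of $\R^n$ takes it onto a finite union of simplices.
\end{definition}

\begin{definition}[\cite{Frolkina}]
A set $K\subset\R^n$ is \emph{locally hyperplanar at} $x\in K$ if some neighborhood $O$ of $x$ has an embedding in $\R^n$ which takes $O\cap K$ into a hyperplane. It is \emph{locally hyperplanar} if this holds at all of its points.
\end{definition}

Besides general position and basic algebraic topology, we use three standard facts.

\medskip
(F1) A closed subset of dimension at most $m-2$ does not separate a connected open subset of $\R^m$ \cite[\S1.8]{Engelking}. Hence any path can be pushed off such a subset by an arbitrarily small perturbation, keeping fixed those endpoints which already miss it.

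(F2) A map from a closed set $A\subset\R^n$ to a compact polyhedron extends over a neighborhood of $A$. If it is null-homotopic, it extends over $\R^n$ \cite{Borsuk}.

(F3) Let $C\subset E$ be compact polyhedra in an open set $U\subset\R^n$, and let $E$ collapse to $C$. For any neighborhood $V$ of $C$, there is a homeomorphism $g$ of $\R^n$, fixed on $C$ and outside $U$, with $g(E)\subset V$. This follows from the uniqueness of regular neighborhoods \cite[Chap.~3]{RS}.

\begin{statement}\label{removable}
Let $F\subset K$ be zero-dimensional compacta in $\R^n$, $n\geqslant 3$. The natural homomorphism $G(K)\to G(F)$ is onto. It is an isomorphism if $K$ is locally hyperplanar at each point of $K-F$.
\end{statement}

\begin{proof}
Surjectivity follows from (F1).

Under the additional assumption, each $x\notin F$ has an open neighborhood $O$ with $O-K$ simply connected. This is clear if $x\notin K$. Otherwise, identify a suitable $O$ with $(-1,1)^n$ so that $O\cap K\subset\{x_n=0\}$. The set $\Omega$ of points $y\in(-1,1)^{n-1}$ with $(y,0)\notin K$ is connected by (F1). Now $O-K$ is the union of the two contractible open sets $\{\pm x_n>0\}\cup(\Omega\times(-1,1))$, and their intersection $\Omega\times(-1,1)$ is connected. The van Kampen theorem applies.

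Let a loop in $\R^n-K$ bound a singular disk in $\R^n-F$. Triangulate the disk so that each triangle is mapped into some such $O$. By (F1), push the $1$-skeleton slightly off $K$, keeping the loop fixed. Then fill in each triangle in its $O-K$. This contracts the loop in $\R^n-K$.
\end{proof}

\section{Reduction of Theorem~\ref{main} to Theorems~\ref{family} and~\ref{feelers}}

Take $W$ and $p$ from Theorem~\ref{family}, and then $\mathbb A$ from Theorem~\ref{feelers}. We show that the restriction of $\mathbb A$ to $X\times\mathcal C$ is as required. Property~(i) holds by construction. Note that $G(W_s)\neq1$ for each $s\in\mathcal C$, since the trivial group is a quotient of every group.

Suppose that a homeomorphism $H$ of $\R^n$ takes $X_s$ into $X_t$. Put $F=H(W_s)\cap W_t$. The set $H(W_s)$ lies in $X_t$, so it is locally hyperplanar outside $F$. By Statement~\ref{removable}, $G(W_s)\cong G(F)$, and $G(F)$ is a quotient of $G(W_t)$. Hence $s=t$.

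Let $B$ be the set of points at which $X_s$ is not locally hyperplanar. It is a closed subset of $W_s$, and Statement~\ref{removable} gives $G(B)\cong G(W_s)\neq1$. Thus $B$ is non-empty; in fact, its complement is not simply connected.

To prove (ii), suppose that a homeomorphism $H$ of $\R^n$ takes $X_s$ onto a polyhedron. This polyhedron has dimension at most $n-1$, because it embeds in $\R^{n-1}$. Triangulate it, and let $F_j$ be the intersection of $H(W_s)$ with the $j$-skeleton. Near a point of $F_j-F_{j-1}$, the set $F_j$ lies in one $j$-simplex, hence in a hyperplane. By Statement~\ref{removable},
$$G(W_s)\cong G(F_{n-1})\cong\ldots\cong G(F_0)\cong G(\emptyset)=1,$$
a contradiction.

\section{Proof of Theorem~\ref{family}}

We build the complement of $W_s$ as an increasing union of closed sets, each equipped with a map to a wedge of circles. The maps will produce homomorphisms to some finite groups. Relations added along the way will exclude homomorphisms to others.

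\subsection{Notation and tools}

Let $R_m$ be the wedge of $8^m$ circles. To each circle of $R_m$ assign eight circles $y_1,z_1,\ldots,y_4,z_4$ of $R_{m+1}$, using different ones for different circles. For a positive integer $e$, let $\beta_e:R_m\to R_{m+1}$ be the pointed map which sends each circle to the corresponding loop
$$[y_1^e,z_1]\,[y_2^e,z_2]\,[y_3^e,z_3]\,[y_4^e,z_4].$$
We omit $m$ from this notation. Observe that $\beta_e$ is zero on $H_1$.

\begin{statement}\label{algebra}
Let $r\geqslant2$, and let $e$ be coprime to $2^r-1$. Every homomorphism $\pi_1(R_m)\to SL_2(\mathbb F_{2^r})$ factors through $(\beta_e)_*$.
\end{statement}

\begin{proof}
Take $a\in\mathbb F_{2^r}-\{0,1\}$. Then $a^{2e}\neq1$, and
$$
\left[\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}^{e},\begin{pmatrix}1&b\\0&1\end{pmatrix}\right]
=\begin{pmatrix}1&(a^{2e}-1)b\\0&1\end{pmatrix}.
$$
So every upper elementary matrix has the form $[y^e,z]$, and by conjugation so does every lower one. Each element of $SL_2$ over a field is a product of four elementary matrices. Since $\pi_1(R_{m+1})$ is free, the statement follows.
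\end{proof}

\begin{statement}\label{join}
Let $L$ be $S^0$ or a finite wedge of circles. Let $A,B\subset\R^n$ be closed, and let $f:A\to R_m$ and $g:B\to L$ be maps. There are closed sets $A'\supset A$ and $B'\supset B$ with $A'\cup B'=\R^n$ such that $\beta_ef$ extends over $A'$ and $g$ extends over $B'$.
\end{statement}

\begin{proof}
By (F2), extend $f$ and $g$ to maps $\bar f:\R^n\to CR_m$ and $\bar g:\R^n\to CL$ into the cones. Then $(\bar f,\bar g)$ takes $A\cup B$ into the join
$$R_m*L=(R_m\times CL)\cup(CR_m\times L).$$
Both $R_m*L$ and $R_{m+1}*L$ are homotopy equivalent to wedges of $d$-spheres, where $d=2+\dim L$. The map $\beta_e*\id$ between them is zero on $H_d$, so it is null-homotopic by the Hurewicz theorem. By (F2), the composite $A\cup B\to R_{m+1}*L$ extends to a map
$$(F_1,F_2):\R^n\to(R_{m+1}\times CL)\cup(CR_{m+1}\times L).$$
Take $A'=F_1^{-1}(R_{m+1})$ and $B'=F_2^{-1}(L)$, with the extensions $F_1$ and $F_2$.
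\end{proof}

\begin{statement}\label{powers}
Let $n\geqslant3$, let $A\subset\R^n$ be a closed set with bounded complement, and let $f:A\to R_m$ be a map. Then $\beta_ef$ extends over a connected closed neighborhood $A'$ of $A$ such that every loop in $A$ is a product of $e$-th powers in $\pi_1(A')$.
\end{statement}

\begin{proof}
First we embed in $\R^3$ the $2$-complex $Z$ of the presentation $\langle y,z\mid[y^e,z]\rangle$. Let $\Lambda\subset\mathbb C$ be a simple closed curve through $0$, smooth elsewhere, which lies in a sector with vertex $0$ and angle less than $2\pi/e$. The map
$$S^1\times\Lambda\to S^1\times\mathbb C,\qquad(u,c)\mapsto(u^e,uc),$$
wraps the circle $S^1\times\{0\}$ $e$ times around the core and makes no other identifications. Its image is therefore $Z$, and $S^1\times\mathbb C$ is an open solid torus in $\R^3$.

Now triangulate $\R^n$. Let $P$ be the union of the $1$-skeleton and all simplices which meet $A$; it is a neighborhood of $A$. If the mesh is small, then $f$ extends over $P$, by (F2) and the connectedness of $R_m$. Only finitely many $2$-simplices $\Delta$ are not contained in $P$. Their boundaries normally generate $\pi_1(P)$, because the $2$-skeleton of $\R^n$ is simply connected.

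Fix such a $\Delta$. The loop $\beta_ef|_{\partial\Delta}$ represents a product $\prod_{i=1}^q[a_i^e,b_i]$ in $\pi_1(R_{m+1})$. Indeed, this holds for the images of the generators, and $[a^e,b]^{-1}=[(bab^{-1})^e,b^{-1}]$. Choose a small ball about the barycenter of $\Delta$ which misses $P$ and the other $2$-simplices. Inside this ball, in a $3$-plane containing $\Delta$, form the connected sum $\Delta'$ of $\Delta$ with $q$ small copies of $Z$. (The tube joining a copy to $\Delta$ starts at a point where $|c|$ is maximal.)

Thus $\Delta'$ is a disk with $q$ handles, and on each handle one curve is wrapped $e$ times. It is homotopy equivalent to a wedge of circles $y_1,z_1,\ldots,y_q,z_q$, with
$$\partial\Delta=\prod_{i=1}^q[y_i^e,z_i].$$
Sending $y_i$ to $a_i$ and $z_i$ to $b_i$, we extend $\beta_ef$ over $\Delta'$.

Let $A'$ be the union of $P$ and all the sets $\Delta'$. Since $[y^e,z]=y^e(zy^{-1}z^{-1})^e$, each $\partial\Delta$ lies in the subgroup of $\pi_1(A')$ generated by $e$-th powers. This subgroup is normal, so it contains the image of $\pi_1(P)$.
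\end{proof}

\subsection{The construction}

Identify $\mathcal C$ with the space of infinite binary sequences. Write $\tau\preceq\sigma$ if the finite binary word $\tau$ is an initial segment of the finite or infinite word $\sigma$. Assign distinct odd primes $r_\tau$ to the finite words $\tau$, and put
$$\Gamma_\tau=SL_2(\mathbb F_{2^{r_\tau}}),\qquad e(\sigma)=\prod_{\tau\preceq\sigma}|\Gamma_\tau|$$
for finite $\sigma$. We have $|SL_2(\mathbb F_{2^r})|=2^r(2^{2r}-1)$, and $\gcd(2^r-1,2^{2r'}-1)=1$ for distinct odd primes $r,r'$. Hence
\begin{equation}\label{coprime}
e(\sigma)\text{ is coprime to }2^{r_\tau}-1\text{ unless }\tau\preceq\sigma.\tag{$*$}
\end{equation}
Fix a sequence $(H_k,H_k')$, $k\geqslant0$, of pairs of disjoint closed half-spaces such that any two distinct points of $\R^n$ lie in the two different members of some pair.

For each word $\sigma$ of length $k$, we construct a closed set $A_\sigma$ with bounded complement and a map $f_\sigma:A_\sigma\to R_{3k}$. For $i=0,1$ and $\beta=\beta_{e(\sigma)}$, the following will hold:

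\medskip
1) $A_\sigma\subset\Int A_{\sigma i}$, and $f_{\sigma i}$ extends $\beta^3f_\sigma$;

2) no connected subset of $\R^n-A_{\sigma i}$ meets both $H_k$ and $H'_k$;

3) $\Int A_{\sigma0}\cup\Int A_{\sigma1}=\R^n$;

4) every loop in $A_\sigma$ is a product of $e(\sigma)$-th powers in $\pi_1(A_{\sigma i})$.

\medskip
\underline{Step 0.} Let $A_\emptyset$ be the union of a circle $\gamma$ and the complement of an open ball containing $\gamma$. Let $f_\emptyset$ map $\gamma$ homeomorphically onto $R_0$ and be constant on the rest. Take the point of $\gamma$ over the base point of $R_0$ as the base point in all that follows.

\underline{Step $k+1$.} Let $\sigma$ have length $k$. Apply Statement~\ref{join} to $f_\sigma$ and the map $H_k\cup H'_k\to S^0$ which separates the two half-spaces. We obtain an extension $f'$ of $\beta f_\sigma$ over a closed set $A'$. The map to $S^0$ extends over $\R^n-A'$, and this will give~2).

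Next apply Statement~\ref{join} with $A=B=A'$ and $f=g=f'$. We obtain closed sets $A'_0,A'_1\supset A'$ which cover $\R^n$, and $\beta f'$ extends over each of them.

Finally, apply Statement~\ref{powers} to these two extensions, with $e=e(\sigma)$. This gives $A_{\sigma i}$ and $f_{\sigma i}$ satisfying 1)--4).

\medskip
Put $M_\sigma=\R^n-\Int A_\sigma$. By 1) and 3), $M_{\sigma0}$ and $M_{\sigma1}$ are disjoint compact subsets of $M_\sigma$. Therefore
$$W=\bigcap_{k\geqslant0}\ \bigcup_{|\sigma|=k}M_\sigma$$
is compact, and there is a map $p:W\to\mathcal C$ with fibres $W_s=\bigcap_{\sigma\preceq s}M_\sigma$. A connected subset of $W$ lies in one fibre, and by 2) it has at most one point. So $W$ is zero-dimensional. By 1), $\R^n-W_s$ is the increasing union of the sets $A_\sigma$, $\sigma\preceq s$, and also of their interiors. Hence
$$G(W_s)=\varinjlim_{\sigma\preceq s}\pi_1(A_\sigma).$$

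\subsection{Comparing the groups}

\begin{statement}\label{homs}
There is a non-trivial homomorphism $G(W_s)\to\Gamma_\tau$ if and only if $\tau\not\preceq s$.
\end{statement}

\begin{proof}
Let $\tau\preceq s$. Any loop in $\R^n-W_s$ lies in some $A_\sigma$ with $\tau\preceq\sigma\preceq s$. By 4), it is a product of $e(\sigma)$-th powers in $G(W_s)$. Since $|\Gamma_\tau|$ divides $e(\sigma)$, every homomorphism to $\Gamma_\tau$ kills it.

Let $\tau\not\preceq s$, and let $\sigma_k$ be the initial segment of $s$ of length $k$. Choose a non-trivial homomorphism $\rho_0:\pi_1(R_0)\to\Gamma_\tau$. By \eqref{coprime} and Statement~\ref{algebra}, we can successively find $\rho_k:\pi_1(R_{3k})\to\Gamma_\tau$ with $\rho_{k+1}\circ(\beta_{e(\sigma_k)}^3)_*=\rho_k$. By 1), the homomorphisms $\rho_k\circ(f_{\sigma_k})_*$ are compatible. They define a homomorphism $G(W_s)\to\Gamma_\tau$ which is non-trivial on $\gamma$.
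\end{proof}

If $s\neq t$, choose $\tau$ with $\tau\preceq t$ and $\tau\not\preceq s$. Then $G(W_s)$ has a non-trivial homomorphism to $\Gamma_\tau$, while $G(W_t)$ has none. So $G(W_s)$ is not a quotient of $G(W_t)$, and Theorem~\ref{family} is proved.

\section{Proof of Theorem~\ref{feelers}}

Put $Y=X\times\R\subset\R^n$. After translating $X$, we may assume that $W$ lies in an open ball which misses $Y$.

\begin{definition}
A \emph{box} is a set $D=Q\times J$, where $Q\subset\R^{n-1}$ is an open ball meeting $X$, and $J$ is a bounded open interval. A \emph{feeler} is a set $U=D\cup N$, where $D=Q\times J$ is a box and $N$ is a bounded connected open subset of $\R^n-Y$ meeting $D$. We also require that $W\cap U$ be a non-empty compact subset of $N$ with $p(W\cap U)\subset J$.
\end{definition}

The ball containing $W$, together with a large box, is a feeler. Note that $U\cap Y\subset D$ for every feeler.

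\begin{statement}\label{refine}
Let $U$ be a feeler, and let $\varepsilon>0$. There are pairwise disjoint feelers $U_1,\ldots,U_m$ which cover $W\cap U$, with $\overline{U_j}\subset U$, and a homeomorphism $g$ of $\R^n$, fixed on $W$ and outside $U$, such that each $g(U_j)$ and the box of each $U_j$ have diameter less than $\varepsilon$.
\end{statement}

\begin{proof}
Write $U=D\cup N$ and $D=Q\times J$. Let $V_1,\ldots,V_m$ be the components of the open $\delta$-neighborhood of $W\cap U$. Let $J_j\subset J$ be the convex hull of the compact set $p(W\cap V_j)$. Since $W$ is zero-dimensional, we can take $\delta$ so small that $\overline{V_j}\subset N$ and all $V_j$ and $J_j$ have diameter less than $\varepsilon$.

Fix $(q,t)\in N\cap D$; then $q\notin X$. There are distinct points $x_1,\ldots,x_m\in X\cap Q$ such that $q$ is joined to $x_j$ by a polygonal path $\lambda_j$ in $Q$ which meets $X$ only at $x_j$. Indeed, $X\cap Q$ is infinite because $X$ is perfect, and finitely many points do not separate $Q$. So we can run a path from $q$ to $X$ in $Q-\{x_1,\ldots,x_{j-1}\}$ and stop at its first point in $X$.

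Put $S_j=\{x_j\}\times J_j$, and pick $t_j\in J_j$. Start at $(x_j,t_j)$, follow $\lambda_j\times\{t_j\}$ to $(q,t_j)$, go straight to $(q,t)$, and continue inside $N$ to $V_j$. Except for its first point, this path lies in the open set $U-Y$. By (F1) and general position ($n\geqslant3$), we can perturb these paths to pairwise disjoint polygonal arcs $\alpha_j\subset U-W$. The arc $\alpha_j$ runs from $S_j$ to $V_j$ and meets $Y$ only at its first point.

The open set $V_j-\bigcup_{i\neq j}\alpha_i$ is connected by (F1). Hence it contains a compact connected polyhedron $C_j$ which contains $W\cap V_j$ and the last point of $\alpha_j$. Cut off $\alpha_j$ at its first point in $C_j$. The polyhedra $E_j=C_j\cup\alpha_j\cup S_j$ are pairwise disjoint. Each $E_j$ is $C_j$ with a tree attached at one point, so it collapses to $C_j$. By (F3), there is a homeomorphism $g$, fixed on $\bigcup C_j$ and outside $U$, with $g(\bigcup E_j)\subset\bigcup V_j$. It fixes $W$, and $g(E_j)\subset V_j$ by connectedness.

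Choose a box $D_j$ of diameter less than $\varepsilon$ with $S_j\subset D_j\subset g^{-1}(V_j)$. Let $N_j$ be the component of $g^{-1}(V_j)-Y$ which contains the connected set $E_j-S_j$. Then $N_j$ meets $D_j$ and contains $W\cap g^{-1}(V_j)=W\cap V_j$. So $U_j=D_j\cup N_j$ is a feeler, and the inclusions $U_j\subset g^{-1}(V_j)$ give the remaining properties.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{feelers}.}
Start with $h_0=\id$ and the family $\mathcal U_0$ consisting of one feeler which contains $W$. Given $h_k$ and $\mathcal U_k$, apply Statement~\ref{refine} to each member of $\mathcal U_k$. Let $\mathcal U_{k+1}$ consist of the new feelers, and put $h_{k+1}=h_kg$, where $g$ is the composite of the resulting homeomorphisms.

Each $\mathcal U_k$ is a finite disjoint cover of $W$, and each $h_k$ fixes $W$. By taking $\varepsilon$ small at each step, we ensure that for $k\geqslant1$ and $U\in\mathcal U_k$, both $h_k(U)$ and the box of $U$ have diameter less than $1/k$. For $l\geqslant k$ we have $h_l(U)=h_k(U)$, and $h_l=h_k$ outside $\bigcup\mathcal U_k$. Hence the $h_k$ converge uniformly to a map $h$ which fixes $W$, with $h(U)\subset\overline{h_k(U)}$.

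Put $T=\bigcap_k\bigcup\mathcal U_k=\bigcap_k\overline{\bigcup\mathcal U_k}$. Near each point outside $T$, we have $h=h_k$ for all large $k$. Therefore $h$ maps $\R^n-T$ injectively into $\R^n-W$.

The set $T$ is the disjoint union of the sets $\bigcap_kU_k$, taken over all chains $U_0\supset U_1\supset\ldots$ with $U_k\in\mathcal U_k$. By compactness, such an intersection contains a point $w\in W$. The map $h$ sends the whole intersection to $w$, since the diameters of $h(U_k)$ tend to zero. The sets $U_k\cap Y$ also have diameters tending to zero, and each of them meets $X\times\{p(w)\}$. Since $\overline{U_{k+1}}\subset U_k$, they have exactly one common point, and it lies in $X\times\{p(w)\}$.

Thus $h$ maps $T\cap Y$ bijectively onto $W$, and it maps $T\cap(X\times\{s\})$ onto $p^{-1}(s)$. It follows that $h$ is injective on $Y$. So $\mathbb A=h|_{X\times I}$ is an embedding, and $\mathbb A(X\times\{s\})\supset p^{-1}(s)$.

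Any other point of $\mathbb A(X\times\{s\})$ is $h(y)$ with $y\in(X\times\{s\})-T$. Since $\mathbb A$ is an embedding and $h=h_k$ near $y$ for some $k$, the set $\mathbb A(X\times\{s\})$ coincides near $h(y)$ with $h_k(X\times\{s\})$. The homeomorphism $h_k^{-1}$ takes the latter set into the hyperplane $\R^{n-1}\times\{s\}$.\qed

\end{document}
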